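# Stealth scalar multiplets and an induced cosmological constant on spacetimes without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finitely many canonical scalar fields coupled to gravity through $-\tfrac12\xi|\varphi|^2R$. We show that every globally hyperbolic spacetime carries a non constant state with vanishing energy-momentum tensor, for a suitable potential, if and only if $\xi\ge 1/4$. The corresponding threshold is found for general monotone radial couplings. We also show that a massive multiplet without self-interaction, suitably coupled to $R$, can supply any positive cosmological constant exactly, on the whole future of a Cauchy surface, provided $R\neq0$ there. No symmetry or matter model is assumed. Several fields are needed, and the potential of the stealth state must depend on the spacetime.

## I. Introduction

A scalar field coupled to the curvature can move in a gravitational field without being a source of it. Such states are called *stealth*. Novello and Hartmann [1] gave conformally coupled examples in spatially flat Friedmann universes. They also showed that a constant massive field with a coupling $b\varphi^2R$ acts as a cosmological constant in de Sitter space, with no self-interaction.

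Stealth states had been found on the BTZ black hole and in flat space [2]. The conformal ones exist in every Friedmann universe [3]. For other couplings, a potential is reconstructed from a given Friedmann background [4, 5]. The value $\xi=1/4$ is already special in these works, and Ref. [5] shows that it controls the poles of the homogeneous solutions. Coupling functions have also been reconstructed from a given expansion history [6]. All these results concern highly symmetric metrics. General backgrounds have been reached by changing the kinetic term: Ref. [7] obtains stealth states from higher derivative Lagrangians, and Ref. [8] realizes arbitrary metrics with four scalars whose kinetic matrix is fitted to the metric.

Here we keep the Lagrangian of [1], with its canonical kinetic term, and let the field have several components. We obtain:

1. A necessary and sufficient condition for an arbitrary spacetime to carry a regular stealth state (Theorem 1).
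2. The exact range of couplings for which all globally hyperbolic spacetimes carry one (Theorem 2).
3. The induced cosmological constant of [1] in inhomogeneous universes with matter (Theorem 3).

As in [4–6], one function in the Lagrangian is reconstructed from the background. The method is to regard the multiplet as an isometric embedding of spacetime in field space, and to apply the theorem of Nash and Günther [9]. The sums of functions supported in light cones follow an idea of Bernal, Müller and Sánchez [10, 11]. Exponentiating a function to make it convex is a standard device from the theory of Carleman estimates.

## II. Dynamics of the multiplet

Spacetimes $(M,g)$ are smooth, connected, time oriented and four dimensional. The signature is $(-+++)$ and $8\pi G=1$. For $\varphi:M\to\mathbb R^N$ we take

$$L=\tfrac12R-\tfrac12\,\partial_\mu\varphi\cdot\partial^\mu\varphi+B(\varphi)R-V(\varphi)+L_m, \tag{1}$$

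where $L_m$ does not contain $\varphi$. Put $h_{\mu\nu}=\partial_\mu\varphi\cdot\partial_\nu\varphi$, $\beta=-B(\varphi)$ and $\rho=|\varphi|$. The field equations are $G_{\mu\nu}=T^m_{\mu\nu}+T_{\mu\nu}$ and

$$\Box\varphi+R\,\mathrm{grad}B-\mathrm{grad}V=0, \tag{2}$$

where grad is the gradient in $\mathbb R^N$ and

$$T_{\mu\nu}=h_{\mu\nu}-\left(\tfrac12h^\alpha{}_\alpha+V\right)g_{\mu\nu}+2\left(G_{\mu\nu}-\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box\right)\beta. \tag{3}$$

A stealth state is a solution of (2) with $T_{\mu\nu}=0$. It can be added to a solution of Einstein's equations without changing the metric or the matter.

A dot denotes the derivative along an affinely parametrized null geodesic with tangent $k\ne0$. If $T_{\mu\nu}$ is proportional to $g_{\mu\nu}$, contraction of (3) with $k^\mu k^\nu$ gives

$$|\dot\varphi|^2=2(\ddot\beta-\beta R_{kk}). \tag{4}$$

In particular, minimal coupling allows only constant fields.

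Conversely, suppose that a map $\varphi$ and two functions $\beta,\lambda$ on $M$ satisfy

$$h_{\mu\nu}=2\left(\nabla_\mu\nabla_\nu\beta-\beta R_{\mu\nu}+\lambda g_{\mu\nu}\right). \tag{5}$$

Substitution in (3) yields

$$T_{\mu\nu}=(w-V)\,g_{\mu\nu},\qquad w=\Box\beta-2\lambda. \tag{6}$$

Thus the right side of (3) vanishes when $V$ is replaced by $w$. Taking the divergence of this identity, we find

$$\Box\varphi\cdot\partial_\nu\varphi=\partial_\nu w+R\,\partial_\nu\beta. \tag{7}$$

### A. Two constructions in field space

**Embedding.** Let $\rho>0$ be a function and $h$ a symmetric tensor such that $h-d\rho^2$ is positive definite. We claim that there is an embedding $\varphi:M\to\mathbb R^{57}$ with $|\varphi|=\rho$ and $\partial_\mu\varphi\cdot\partial_\nu\varphi=h_{\mu\nu}$.

Günther's form of Nash's theorem [9] states that every smooth Riemannian $n$-manifold, compact or not, has a smooth isometric embedding in $\mathbb R^q$ with $q=\max\{n(n+5)/2,\ n(n+3)/2+5\}$. So the metric $\gamma=(h-d\rho^2)/\rho^2$ embeds in $\mathbb R^{19}$.

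The real line embeds isometrically in a 2-sphere of radius $19^{-1/2}$, as a unit speed spiral with strictly increasing latitude. The product of 19 spirals embeds $\mathbb R^{19}$ isometrically in the unit sphere of $\mathbb R^{57}$. Composition gives an embedding $\theta$ with $|\theta|=1$ and $d\theta\cdot d\theta=\gamma$. Then $\varphi=\rho\theta$ satisfies $d\varphi\cdot d\varphi=d\rho^2+\rho^2\gamma=h$, as claimed.

**Extension.** Let $\varphi$ be an embedding, and let $f:M\to\mathbb R$ and $Y:M\to\mathbb R^N$ satisfy $Y\cdot\partial_\nu\varphi=\partial_\nu f$. On a tubular neighbourhood of $\varphi(M)$ define

$$\mathcal F(\varphi(x)+n)=f(x)+Y(x)\cdot n,$$

for $n$ normal to $\varphi(M)$ at $\varphi(x)$. Along $\varphi(M)$ this smooth function has value $f$ and gradient $Y$.

If $\rho$ is proper, then $\varphi(M)$ is closed, and a cutoff extends $\mathcal F$ to all of $\mathbb R^N$ without changing it near $\varphi(M)$. The same can be done near the image of any compact part of $M$. Unless stated otherwise, reconstructed functions are defined on a neighbourhood of the range of the field.

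### B. Functions convex along light rays

Let $M$ be globally hyperbolic. By [10] it has a Cauchy temporal function $t$. This is a smooth function onto $\mathbb R$, increasing to the future, with timelike gradient and with Cauchy surfaces as level sets. Fix a Riemannian metric $e$ on $M$ with $-e\le2\,\mathrm{Ric}\le e$ as quadratic forms. We look for functions $\sigma\ge0$ and $\lambda$ such that

$$\nabla\nabla\sigma+\lambda g\ \ge\ \sigma e. \tag{8}$$

This condition is preserved by sums with positive coefficients, and it implies $\ddot\sigma\ge\sigma\,e(k,k)$.

**Solutions supported in a light cone.** Let $x\in I^+(p)$. The open set $I^+(p)$ is itself globally hyperbolic. Choose a Cauchy temporal function $\tau$ on it with $\tau(x)=1$, and put $Z=\{\tau\ge0\}$.

The set $Z$ is closed in $M$. Indeed, let $z\in\partial I^+(p)$. A future inextendible timelike curve from $z$ is inextendible in $I^+(p)$, so it contains a point $y$ with $\tau(y)=-1$. Then $I^-(y)$ is a neighbourhood of $z$ disjoint from $Z$. It follows that each $Z_T=Z\cap\{t\le T\}$ is compact, being closed in $J^+(p)\cap\{t\le T\}$.

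Take a function $f(t)$ with $f'\ge1$ and $f''\ge0$. Where $\tau>0$ set

$$\Phi=f(t)-\frac1\tau,\qquad \sigma=\exp\Phi,\qquad \lambda=-\tfrac12\,\sigma\,g^{-1}(d\Phi,d\Phi),$$

and set $\sigma=\lambda=0$ elsewhere. Both functions are smooth on $M$ and vanish to infinite order where $\sigma=0$. Where $\sigma>0$,

$$\nabla\nabla\sigma+\lambda g=\sigma\left[d\Phi^2-\tfrac12g^{-1}(d\Phi,d\Phi)\,g+\nabla\nabla\Phi\right].$$

Write $d\Phi=A\nu$ with $A=f'+\tau^{-2}$. Then $\nu$ is a convex combination of $dt$ and $d\tau$. Over $Z_T$ all such combinations form a compact set of timelike covectors. For timelike $\nu$ the form $\nu^2-\frac12g^{-1}(\nu,\nu)g$ is positive definite, as one sees in the rest frame of $\nu$. Hence the first two terms in the bracket add up to at least $c_TA^2e$ on $Z_T$, with $c_T>0$. Moreover,

$$\nabla\nabla\Phi=f''dt^2+f'\nabla\nabla t+\tau^{-2}\nabla\nabla\tau-2\tau^{-3}d\tau^2\ \ge\ -C_T\,(A+A^{3/2})\,e.$$

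The constants $c_T$ and $C_T$ do not depend on $f$. So there is a nondecreasing function $K(T)$ such that the bracket is at least $e$ on $Z_T$ wherever $A\ge K(T)$. We choose $f'$ to be a smooth nondecreasing majorant of $\max(1,K)$.

This gives a solution of (8) with $\sigma(x)>0$ and support in $I^+(p)$. We call it a *future bump* with vertex $p$. Past bumps are defined by reversing time. On compact sets, every derivative of $\sigma$ or $\lambda$ is bounded by $\sigma$ times a polynomial in $1/\tau$, and hence by a constant times $\sqrt\sigma$.

**Large solutions.** Let $r:M\to[0,\infty)$ be continuous and proper, and let $c>0$. Cover each compact set $\{t\ge0,\ j\le r\le j+1\}$, $j=0,1,\dots$, by the positivity sets of finitely many future bumps. Choose their vertices with $t(p)>-1$ and $r(p)>j-1$. Scale these bumps so that their sum exceeds $c+j+1$ on that set.

A compact set $C$ meets $I^+(p)$ only if $p$ lies in the compact set $J^-(C)\cap\{t\ge-1\}$, on which $r$ is bounded. The family of all these bumps is therefore locally finite. Treat $t\le0$ in the same way with past bumps, and add everything. We obtain a smooth solution of (8) on $M$ with

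$$\sigma>c+r. \tag{9}$$

In particular $\sigma$ is proper.

**Small solutions.** Let $\Sigma$ be a Cauchy surface and let $\delta>0$. Choose past bumps $(\sigma_j,\lambda_j)$, $j=1,2,\dots$, whose positivity sets cover $J^+(\Sigma)$. Each support meets $J^+(\Sigma)$ in a compact set. So, with $w_j=\Box\sigma_j-2\lambda_j$, there are constants $C_j$ such that on $J^+(\Sigma)$

$$\sigma_j\le C_j,\qquad |w_j|\le C_j,\qquad |dw_j|_e^2\le C_j\sigma_j.$$

Choose $\epsilon_j>0$ with $\sum\epsilon_jC_j\le\delta$, and so small that the first $j$ derivatives of $\epsilon_j\sigma_j$ and $\epsilon_j\lambda_j$ are bounded by $2^{-j}$ there. Then $\sigma=\sum\epsilon_j\sigma_j$ and $\lambda=\sum\epsilon_j\lambda_j$ are smooth on $I^+(\Sigma)$ and solve (8). With $w=\Box\sigma-2\lambda$ we have

$$0<\sigma\le\delta,\qquad |w|\le\delta,\qquad |dw|_e^2\le\delta\,\sigma. \tag{10}$$

The last bound follows from the Cauchy–Schwarz inequality.

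## III. Non minimal coupling: cancelling the energy

We now fix a smooth radial coupling

$$B(\varphi)=-P(|\varphi|),\qquad P(0)=0.$$

The standard case is $P=\frac12\xi\rho^2$. The constant of Ref. [1] is $b=-\xi/2$, and conformal coupling is $\xi=1/6$. We call a state *regular* if $\varphi$ has no zeros and $\theta=\varphi/\rho$ is an immersion.

Since $|\dot\varphi|^2=\dot\rho^2+\rho^2|\dot\theta|^2$, equation (4) shows that a regular stealth state obeys

$$2(\ddot\beta-\beta R_{kk})>\dot\rho^2\quad\text{for all null }k,\qquad \beta=P(\rho). \tag{11}$$

Suppose conversely that a positive function $\rho$ obeys (11). Finsler's lemma [12] states that a quadratic form which is positive on the nonzero null vectors of $g$ becomes positive definite after adding a suitable multiple of $g$. The admissible multiples form an interval at each point, and positivity is an open condition. A partition of unity therefore gives a smooth $\lambda$ for which the tensor $h$ defined by (5) satisfies $h>d\rho^2$.

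Let $\varphi$ be the embedding of Section II A for this $h$ and $\rho$. Put

$$Y=\Box\varphi+R\,\mathrm{grad}B(\varphi).$$

By (7), $Y\cdot\partial_\nu\varphi=\partial_\nu w$. The extension construction gives a potential $V$ with value $w$ and gradient $Y$ along the field. Then (2) holds, and (6) gives $T_{\mu\nu}=0$. We have proved:

**Theorem 1.** *A spacetime carries a regular stealth state, for some $N$ and some potential, if and only if it has a positive function $\rho$ satisfying (11). Every such $\rho$ is the modulus of a stealth state with $N=57$. If $\rho$ is proper, the potential can be taken smooth on all of $\mathbb R^{57}$.*

### A. The case of an arbitrary globally hyperbolic spacetime

Assume first that $P'>0$ for $\rho>0$, and define

$$E(\rho)=\exp\left(-\int_1^\rho\frac{dr}{2P'(r)}\right),\qquad S(\rho)=P(1)+\int_1^\rho P'(r)E(r)\,dr. \tag{12}$$

For $s=S(\rho)$ we have $\dot s=E\dot\beta$ and $\dot E=-E\dot\rho/2P'$. Hence

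$$\ddot s=E\left(\ddot\beta-\tfrac12\dot\rho^2\right), \tag{13}$$

and (11) becomes

$$\ddot s>PE\,R_{kk}. \tag{14}$$

Since $E$ is decreasing and $E(1)=1$, for $\rho\ge1$ we have

$$S\ge P(1)+E(\rho)\,[P(\rho)-P(1)]\ge PE>0.$$

Suppose that $S(\infty)=\infty$. On any globally hyperbolic spacetime take the large solution (9) with $c=P(1)$, and put $\rho=S^{-1}(\sigma)$. This function is smooth, proper and greater than 1. Moreover

$$\ddot\sigma\ge\sigma\,e(k,k)>\sigma|R_{kk}|\ge PE\,R_{kk}.$$

So (14) holds, and Theorem 1 gives a stealth state on the whole spacetime.

We next show that this fails for the other monotone couplings. Consider any stealth state, regular or not, on a null geodesically complete spacetime with $R_{kk}=0$, such as Minkowski or de Sitter space. Along each null geodesic, (4) reads $2\ddot\beta=|\dot\varphi|^2$.

If $P'\le0$, then $\beta$ is convex and bounded above on $\mathbb R$. It is therefore constant, and $\dot\varphi=0$.

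Now let $P'>0$ and $S(\infty)<\infty$. Take a maximal interval $I$ of the geodesic on which $\rho>0$. By (13), $s$ is convex on $I$, and it is bounded above. At a finite endpoint of $I$ it tends to $\inf S$, possibly $-\infty$, whereas $s>\inf S$ inside $I$. Convexity excludes this if $I$ is bounded. It also excludes it if $I$ is a half line, because a convex function bounded above cannot increase towards the infinite end. Thus $I=\mathbb R$. Then $s$ and $\beta$ are constant, and again $\dot\varphi=0$. If there is no such interval, $\varphi$ vanishes on the geodesic.

Null vectors span each tangent space, so in both cases $\varphi$ is constant on $M$.

Finally, for $P=\frac12\xi\rho^2$ with $\xi>0$ we have $P'E=\xi\rho^{\,1-1/(2\xi)}$. Its integral diverges at infinity exactly when $\xi\ge1/4$. This gives our main result.

**Theorem 2.** *Suppose that $P'>0$ on $(0,\infty)$ and $S(\infty)=\infty$. Then every globally hyperbolic spacetime carries a global regular stealth state of 57 fields, for some smooth potential on $\mathbb R^{57}$.*

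*If instead $P'>0$ and $S(\infty)<\infty$, or if $P'\le0$, then every stealth state on Minkowski or de Sitter space is constant, whatever the number of fields and the potential.*

*For the coupling $-\frac12\xi|\varphi|^2R$, non constant stealth states thus exist on all globally hyperbolic spacetimes if and only if $\xi\ge1/4$.*

Here de Sitter space means the complete manifold. The example of [1] lives on one half of it.

The theorem applies, for instance, to the maximal globally hyperbolic Kerr spacetime, across its event horizons.

For $\xi>1/4$ the field can also be kept weak at all later times. Put $s=\rho^{\,2-1/(2\xi)}$, which differs from $S$ by an increasing affine map. Then (11) reads

$$\ddot s>\left(1-\frac1{4\xi}\right)s\,R_{kk}.$$

The small solutions (10) satisfy this inequality. Hence *for $\xi>1/4$, the future of any Cauchy surface carries regular stealth states with $\sup|\varphi|$ arbitrarily small.*

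### B. Couplings below the threshold

Let $\xi\ne0$ be arbitrary and put $F=\rho^2$. Condition (11) is

$$\xi\,(\ddot F-FR_{kk})>\frac{\dot F^2}{4F}. \tag{15}$$

It holds near any given point if, at that point, $F=1$, $dF=0$ and $\xi\nabla\nabla F$ is a sufficiently large positive definite form.

It also holds at late times in an asymptotically de Sitter universe. By this we mean that $\Omega$ and $\bar g=\Omega^2g$ extend in $C^2$ fashion to a compact future boundary $\Omega=0$, on which $\bar g$ is Lorentzian and $d\Omega$ is timelike. Normalize $k$ with a Riemannian metric that is regular at the boundary. Then $|\dot\Omega|$ is bounded away from zero near the boundary. The conformal transformation laws give

$$\ddot\Omega=\bar\nabla_k\bar\nabla_k\Omega+\frac{2\dot\Omega^2}{\Omega},\qquad R_{kk}=\bar R_{kk}+\frac{2}{\Omega}\bar\nabla_k\bar\nabla_k\Omega.$$

For $F=\Omega^p$, the left side of (15) minus its right side equals

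$$\Omega^{p-2}\left[\left(\xi p(p+1)-\tfrac14p^2\right)\dot\Omega^2+O(\Omega)\right].$$

This is positive near the boundary when $p$ is small and has the sign of $\xi$. For $\xi=1/6$ any $0<p<2$ will do. The de Sitter solution $\varphi\propto1/a$ of [1] corresponds to the endpoint $p=2$.

Thus *for every $\xi\neq0$, including conformal coupling, regular stealth states exist for suitable potentials near every point of every spacetime, and on a full neighbourhood of future infinity in every asymptotically de Sitter universe.*

## IV. A cosmological constant without self-interaction

We now fix the potential to be a pure mass term,

$$V=\tfrac12\mu^2|\varphi|^2,\qquad \mu>0,$$

and reconstruct the coupling instead. In Ref. [1] the field is constant, and (2) reduces to $2bR=\mu^2$. That mechanism requires constant scalar curvature, which excludes even a Friedmann universe with dust. We need only that $R$ has no zeros.

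Let $M$ be globally hyperbolic, let $\Sigma$ be a Cauchy surface, and suppose that $R\ne0$ on $I^+(\Sigma)$. Given $\Lambda>0$, take a small solution (10) with

$$\delta<\min\left(\tfrac12\Lambda,\ \mu^2\Lambda\right),$$

and put $\beta=\sigma$. By (8) and $2\,\mathrm{Ric}\le e$, the tensor (5) satisfies $h\ge\beta e$. Define $\rho>0$ by

$$\tfrac12\mu^2\rho^2=\Lambda+w. \tag{16}$$

The bounds (10) give

$$|d\rho|_e^2=\frac{|dw|_e^2}{2\mu^2(\Lambda+w)}\le\frac{\delta\beta}{\mu^2\Lambda}<\beta.$$

Hence $h>d\rho^2$, and Section II A provides an embedding $\varphi$ of $I^+(\Sigma)$ with this $h$ and this $\rho$. Put

$$Y=\frac{\mu^2\varphi-\Box\varphi}{R}.$$

By (16), $\mu^2\varphi\cdot\partial_\nu\varphi=\partial_\nu w$. Equation (7) then gives $Y\cdot\partial_\nu\varphi=-\partial_\nu\beta$. So there is a smooth function $B$ with value $-\beta$ and gradient $Y$ along the field. Equation (2) holds by the definition of $Y$. By (6) and (16), $T_{\mu\nu}=-\Lambda g_{\mu\nu}$. We have proved:

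**Theorem 3.** *Let $\Sigma$ be a Cauchy surface of a spacetime with $R\ne0$ on $I^+(\Sigma)$. For every $\mu>0$ and $\Lambda>0$ there are a smooth coupling $B$, defined near the range of the field, and a solution for 57 fields of mass $\mu$, without self-interaction, such that*

$$T_{\mu\nu}=-\Lambda\,g_{\mu\nu}\quad\text{on all of } I^+(\Sigma).$$

*Along the solution, the coefficient $1+2B$ of $R/2$ can be kept uniformly as close to 1 as desired.*

For a solution of $G_{\mu\nu}+\Lambda g_{\mu\nu}=T^m_{\mu\nu}$ one has $R=4\Lambda-g^{\mu\nu}T^m_{\mu\nu}$. This is positive for any mixture of dust, radiation, electromagnetic fields and collisionless matter. The future of a Cauchy surface in any such universe, however inhomogeneous, is therefore an exact solution of a theory (1) with no bare cosmological constant and no self-interaction.

### A. One field, or one potential?

**One field is not enough.** Let $N=1$, let $B$ and $V$ be arbitrary, and suppose that $T_{\mu\nu}\propto g_{\mu\nu}$ on an Einstein space. Then (3) gives

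$$(1+2B'')\,d\varphi^2+2B'\,\nabla\nabla\varphi\ \propto\ g.$$

On an open set where $d\varphi\neq0$, the function $B'(\varphi)$ cannot vanish identically, since $d\varphi^2$ would then be proportional to $g$. Shrink the set so that $B'\ne0$. Put $u=U(\varphi)$, where $U'\neq0$ and $U''/U'=(1+2B'')/2B'$. Then $\nabla\nabla u\propto g$, which is the equation studied by Brinkmann [13].

The Ricci identity and the Einstein condition give, for the Weyl tensor,

$$C_{\alpha\beta\gamma\delta}\nabla^\delta u=X_\alpha g_{\beta\gamma}-X_\beta g_{\alpha\gamma}$$

for some covector $X$. Taking a trace shows that $X=0$. In four dimensions

$$C^{\alpha\beta\gamma\mu}C_{\alpha\beta\gamma\nu}=\tfrac14\,C^{\alpha\beta\gamma\delta}C_{\alpha\beta\gamma\delta}\,\delta^\mu_\nu.$$

Since $du\ne0$, the square of the Weyl tensor must vanish on our open set. In Kerr and Kerr–de Sitter spacetimes of nonzero mass, it is nonzero on a dense set. Hence *on these black holes a single field with $T_{\mu\nu}\propto g_{\mu\nu}$ is constant, even locally, for every $B$ and $V$.*

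**One potential is not enough.** Fix $N$, $V$ and $\xi\ne0,1/6$. A stealth state makes the scalar part of the action stationary with respect to both $g$ and $\varphi$. Near a point where $\varphi\ne0$, put $\hat g=\rho^2g$. Up to a divergence, that part of the Lagrangian density becomes

$$\sqrt{-\hat g}\left[-\tfrac12\xi\hat R-\tfrac12(1-6\xi)(\partial\ln\rho)^2-\tfrac12(\partial\theta)^2-\rho^{-4}V\right].$$

The kinetic matrix is nondegenerate. In harmonic coordinates for $\hat g$ with $\hat g^{00}\ne0$, the variables $v=(\hat g_{\mu\nu},\varphi)$ therefore satisfy

$$\hat g^{\mu\nu}\partial_\mu\partial_\nu v=\mathcal N(v,\partial v),$$

with a fixed smooth $\mathcal N$. So the $n$-jet of $v$ at the point is a smooth function of those derivatives that contain $\partial_0$ at most once. There are $O(n^3)$ of them.

Now take any metric on a relatively compact coordinate ball. Add a small symmetric tensor $\Pi$ whose components are polynomials of degree at most $n$. Suppose that the new metric has a local stealth state which is nonzero at a point $x$. Then $\Pi$ is determined by $x$ and by the $n$-jet of the new metric at $x$. It is thus a smooth function of $x$, of the $O(n^3)$ numbers above, and of the $(n+1)$-jet of the change to harmonic coordinates. These are $n^4/6+O(n^3)$ parameters in all.

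The space of all $\Pi$ has dimension $10\binom{n+4}{4}=5n^4/12+O(n^3)$. For large $n$, the perturbations that admit such a state therefore have measure zero. Hence *for fixed $N$, $V$ and $\xi\ne0,1/6$, almost every small polynomial perturbation of sufficiently high degree of a given metric admits no nonzero stealth state, even locally.* The potential in Theorem 2 has to depend on the spacetime.

## V. Final comments

Neither effect found in [1] depends on homogeneity or isotropy. For a multiplet, the existence of a regular stealth state reduces to the single inequality (11) along light rays. For the quadratic coupling, this inequality can be solved on all globally hyperbolic spacetimes exactly when $\xi\ge1/4$. The same construction turns a mass term into an exact cosmological constant in the presence of inhomogeneous matter.

These results have limits. The number 57 is not optimized, and we do not claim that the reconstructed potentials are bounded below. On a null complete Einstein space, (4) forces $\beta$ to be unbounded above for any non constant stealth state, so $1+2B$ cannot stay positive everywhere. The small solutions on the future of a Cauchy surface avoid this difficulty.

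We also make no claim of stability. That question needs care even for the constant solution of [1], which is described there as stable. Its Einstein frame potential is $\mu^2\varphi^2/[2(1+2b\varphi^2)^2]$, and the solution $2b\varphi^2=1$ sits at the maximum.
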